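\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Rex}{R_{\rm ex}}
\newcommand{\Rc}{R_{\rm c}}
\newcommand{\eH}{\epsilon_{\rm H}}
\newcommand{\oH}{\omega_{\rm H}}

\begin{document}

\title{Global bifurcation analysis of a density oscillator based on the Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A density oscillator starts to oscillate at a critical density difference, and experiments and simulations have indicated a supercritical Hopf bifurcation.
We prove this for the Navier-Stokes-Boussinesq equations in a two- or three-dimensional hole of arbitrary aspect ratio, coupled to the water levels of sufficiently large containers.
The result holds for initial states of any size.
Below the bifurcation point every solution comes to rest.
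In an interval above it there is exactly one limit cycle, which attracts every solution that does not enter the stable manifold of the resting state.
We derive its amplitude and period from the harmonic to the relaxation regime.
For containers of any size, we give a criterion for oscillatory onset and a range of density differences in which the flow keeps reversing.
\end{abstract}

\maketitle

\section{introduction}

Self-sustained oscillations are found in chemical reactions, living organisms, and ocean currents, and they are commonly described as limit cycles of a few variables \cite{Strogatz}.
A fluid has infinitely many degrees of freedom, so that such a description is usually an assumption.
It is therefore valuable to have a simple fluid system for which it can be derived.

The density oscillator discovered by Martin \cite{Martin} is a natural candidate.
A container of heavy fluid is immersed in light fluid, and the flow through a hole in its bottom reverses periodically.
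The system has served as a model nonlinear oscillator \cite{Yoshikawa}, and the mechanism of the reversal was studied by Steinbock et al.\ \cite{Steinbock} and by Kano and Kinoshita \cite{Kano}.
Okamura and Yoshikawa proposed the Rayleigh equation on the basis of a simulation \cite{Okamura}.
The bifurcations of reduced ordinary differential equations were analyzed in Refs.~\cite{Aoki,Kenfack}.

The dependence on the density difference $\Delta\rho$ was measured by Ito et al.\ \cite{Ito}.
Their data were consistent with a supercritical Hopf bifurcation but did not exclude other types.
Takeda et al.\ \cite{Takeda} then simulated a two-dimensional model in which the water levels determine the boundary pressures.
They found damped, harmonic-like, and relaxation oscillations, and fitted a square-root law to the amplitude.
This evidence concerns one geometry, one type of initial state, and a finite time.
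It leaves open whether the limit cycle is unique and whether other motions coexist with it or with the resting state.
A local bifurcation theorem, such as is available for doubly diffusive convection \cite{Hsia}, would not answer these questions either.

In the present study, we answer them for the hydrodynamic equations in the hole, when the containers are large and $\Delta\rho$ is below or near its critical value.
We do not assume a slender hole, neglect inertia, or truncate modes.
We first determine the stability of the resting state for containers of any size.
We then show that, for large containers, every solution eventually follows a planar system, and we count the limit cycles of that system.

\section{model}

The hole is vertical and has length $L$.
Its cross section is a slit of half-width $a$ (dimension $n=2$) or a disk of radius $a$ ($n=3$).
The ratio $\alpha=a/L$ is arbitrary.
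The density is $\rho=\rho_0+c\Delta\rho$, where $c$ is the normalized concentration.
In the Boussinesq approximation,
\begin{subequations}\label{eq:model}
\begin{align}
\rho_0[\partial_t\bm v+(\bm v\cdot\nabla)\bm v]&=-\nabla p+\mu\nabla^2\bm v+\rho\bm g,\\
\partial_tc+\bm v\cdot\nabla c&=D\nabla^2c,\qquad\nabla\cdot\bm v=0 .
\end{align}
\end{subequations}
We denote the vertical coordinate by $y$ and the vertical velocity by $w$.
The side wall is no-slip and impermeable to the solute.
We set $c=1$ at the upper end and $c=0$ at the lower end.
At each end the horizontal velocity vanishes, and the total pressure $p+\rho_0|\bm v|^2/2$ equals the hydrostatic pressure of the adjacent container \cite{Conca,Heywood}.
Following Ref.~\cite{Takeda}, the water levels obey
\begin{equation}
\frac{dy_{\rm in}}{dt}=\frac{Q}{d_{\rm in}},\qquad
\frac{dy_{\rm out}}{dt}=-\frac{Q}{d_{\rm out}},
\end{equation}
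where $Q$ is the upward flux and $d_{\rm in}$, $d_{\rm out}$ are the widths ($n=2$) or areas ($n=3$) of the containers.

In the resting state, $\bm v=\bm 0$ and $c=y/L$.
If the outer level is displaced by $h$ from its resting value, the pressure difference between the ends changes by $P=\rho_0g(1+d_{\rm out}/d_{\rm in})h$ in the same approximation.
We measure length, time, and pressure in units of $L$, $L^2/D$, and $\mu D/L^2$.
The parameters are then $\alpha$ and
\begin{equation}
\begin{gathered}
R=\frac{g\Delta\rho L^3}{\mu D},\qquad\sigma=\frac{\mu}{\rho_0D},\\
\epsilon=\frac{\rho_0gL^{n+2}}{\mu D}\Bigl(\frac1{d_{\rm in}}+\frac1{d_{\rm out}}\Bigr).
\end{gathered}
\end{equation}
The Rayleigh number $R$ is the bifurcation parameter, and small $\epsilon$ means large containers.

The hole is now $\Omega=S\times(0,1)$.
We write $c=y-\theta/\sqrt R$ and $z=(\bm v,\theta)$.
Let $V$ be the space of $H^1$ fields with $\nabla\cdot\bm v=0$, with $\bm v=\bm0$ on the side wall, and with $\theta$ and the horizontal velocity vanishing at the ends.
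On $V$ we define
\begin{align}
\|z\|^2&=\int_\Omega(\sigma^{-1}|\bm v|^2+\theta^2),\\
\|z\|_1^2&=\int_\Omega(|\nabla\bm v|^2+|\nabla\theta|^2),\\
\Df_R(z)&=\|z\|_1^2-2\sqrt R\int_\Omega w\theta .
\end{align}
Let $H$ be the completion of $V$ in $\|\cdot\|$, with inner product $\langle\cdot,\cdot\rangle$.
The symmetric form $\Df_R(z,\tilde z)$ defines a self-adjoint operator $\Lo_R$ on $H$ with compact resolvent.
The flux is the same through every cross section, so $Q=\int_\Omega w=\langle f,z\rangle$ for some $f\in H$ whose $\theta$ component is zero.
The model becomes
\begin{equation}\label{eq:abs}
\frac{dz}{dt}=-\Lo_Rz-B(z,z)+Pf,\qquad\frac{dP}{dt}=-\epsilon Q,
\end{equation}
where
\[
\langle B(z,z'),\tilde z\rangle=\int_\Omega\Bigl[\frac{(\nabla\times\bm v')\times\bm v}{\sigma}\cdot\tilde{\bm v}+(\bm v\cdot\nabla\theta')\tilde\theta\Bigr].
\]
The boundary conditions give $\langle B(z,z),z\rangle=0$.
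Equation~(\ref{eq:abs}) is invariant under the reflection $y\to1-y$ combined with a change in the signs of $w$, $\theta$, and $P$.

By a solution we mean a Leray-Hopf weak solution, which satisfies
\begin{equation}\label{eq:energy}
\frac{d}{dt}\frac{\|z\|^2}{2}\le-\Df_R(z)+PQ .
\end{equation}
Such inequalities are understood in integrated form, starting from almost every time.
If $w$ is extended evenly across the ends and the other components oddly, the linear problem becomes one in a smooth periodic duct.
The domain of $\Lo_R$ is therefore contained in $H^2$, and the standard theory \cite{Temam,Henry} applies in the following form.
Solutions exist for all initial states of finite energy, and they are unique for $n=2$.
Equation~(\ref{eq:abs}) is a smooth semilinear parabolic equation in the fractional power space $\mathcal X\subset H^{7/4}$ of order $7/8$.
Local strong solvability and weak-strong uniqueness give the smoothing estimate
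\begin{equation}\label{eq:smooth}
\|z(t)\|_{\mathcal X}+|P(t)|\le C(\|z(s)\|_1+|P(s)|)
\end{equation}
for $1\le t-s\le2$ and almost every $s$ at which the right side is small.
This is uniform for bounded $R$ and $\epsilon$.
Convergence of solutions is meant in $\mathcal X\times\mathbb R$, and $C$ and $c_0$ denote positive constants.

\section{analytical results}

We need some constants of the cross section.
Let $k_{\rm D}$ and $k_{\rm N}$ be the lowest positive Dirichlet and Neumann eigenvalues of $-\nabla^2$ on $S$.
Let $k_*$ be the minimum of the Dirichlet quotient over functions of zero mean.
Let $W$ be the Poiseuille profile, with $-\nabla^2W=1$ in $S$ and $W=0$ on $\partial S$, and put $K=\int_SW$ and $R_{\rm P}=12|S|/K$.
Their values are
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&\alpha^2k_{\rm D}&\alpha^2k_{\rm N}&\alpha^2k_*&\alpha^2R_{\rm P}\\\hline
\text{slit}&\pi^2/4&\pi^2/4&\pi^2&36\\
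\text{disk}&5.78\ldots&3.38\ldots&14.68\ldots&96
\end{array}
\end{equation}
For the slit, $k_*$ follows from the Wirtinger inequality.
For the disk, $\alpha^2k_*=j_{1,1}^2$, since radial functions of zero mean give the larger value $j_{2,1}^2$; here $j_{l,1}$ is the first positive zero of the Bessel function $J_l$.

Let $R_1$ be the largest $R$ for which $\Df_R\ge0$ on $V$.
Let $\Rex$ be the largest $R$ for which $\Df_R\ge0$ on the space $V_0=\{z\in V:Q=0\}$ of exchange flows.

\begin{lemma}\label{lem:gap}
For every aspect ratio,
\begin{equation}\label{eq:gap}
\pi^2k_{\rm D}\le R_1\le R_{\rm P}<k_*(\pi^2+k_{\rm N})\le\Rex .
\end{equation}
The kernel of $\Lo_{R_1}$ is spanned by one mode $\phi$ with $\|\phi\|=1$ and $q=Q(\phi)>0$.
\end{lemma}

The first theorem concerns containers of any size.

\begin{theorem}\label{th:any}
Let $\alpha,\sigma,\epsilon>0$.

(a) For $R<R_1$, every solution tends to rest.

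(b) There is a positive, bounded, continuous function $\eH(R)$ on $(R_1,\Rex)$, tending to zero at $R_1$, such that the resting state is linearly stable for $\epsilon>\eH$ and has exactly two unstable eigenvalues for $\epsilon<\eH$.
Put $\epsilon_*=\sup\eH$.
If $\epsilon<\epsilon_*$, periodic solutions with a finite limiting period branch from the resting state at
\[
\Rc=\inf\{R:\eH(R)>\epsilon\}.
\]
If $\epsilon>\epsilon_*$, the resting state is linearly stable for all $R<\Rex$, and a stationary mode with $Q=0$ becomes neutral at $\Rex$.

(c) Put $R_-=R_{\rm P}(1+\epsilon K/\pi^2)$ and $R_+=k_{\rm N}(k_*-\pi^2/\sigma)$.
If $\sigma k_{\rm D}\ge\pi^2$ and $R_-\le R_+$, then $\epsilon<\eH(R)$ on $[R_-,R_+]$, and $\pi^2k_{\rm D}<\Rc<R_-$.

(d) For $R<\Rex$, a solution with $0\le c\le1$ either tends to rest or has a flux $Q$ that changes sign at arbitrarily large times.
\end{theorem}

When $\epsilon<\eH$, a solution can tend to rest only by entering the local stable manifold, which has codimension two.
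Our main result describes all motions for large containers.

\begin{theorem}\label{th:main}
For all $\alpha,\sigma>0$ there are $\delta_0,\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$.
A nondegenerate supercritical Hopf bifurcation occurs at $\Rc=R_1+O(\epsilon)$.

(a) For $R\le\Rc$, every solution tends to rest.

(b) For $\Rc<R<R_1+\delta_0$, there is exactly one periodic orbit, and it is orbitally exponentially stable.
Every solution converges to it or enters the local stable manifold of the resting state.
\end{theorem}

The width $\delta_0$ does not depend on $\epsilon$.
For this reason the theorem also covers relaxation oscillations.
To describe them, we put $N=B(\phi,\phi)$ and
\begin{equation}\label{eq:coef}
\gamma=\frac{\|\phi\|_1^2}{2R_1},\qquad
\beta=\frac{\langle N,\Lo_{R_1}^{-1}N\rangle}{q^2},
\end{equation}
where the inverse is taken on $\phi^\perp$.
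We show below that $\beta>0$.
Let $\mathcal A(\Gamma)$ and $\mathcal T(\Gamma)$ be the amplitude and period of the limit cycle of the Rayleigh equation
\begin{equation}\label{eq:Rayleigh}
Y''+Y=\Gamma\,(Y'-Y'^3).
\end{equation}

\begin{theorem}\label{th:asym}
Put $\tau_0=\gamma(R-\Rc)$ and $\Gamma=\tau_0/(q\sqrt\epsilon)$.
As $(R,\epsilon)\to(R_1,0)$ with $R>\Rc$, the amplitude $A=\max P$ and the period $T$ satisfy
\begin{equation}
A\sim\frac1q\sqrt{\frac{\epsilon\tau_0}{\beta}}\,\mathcal A(\Gamma),\qquad
T\sim\frac{\mathcal T(\Gamma)}{q\sqrt\epsilon},
\end{equation}
with relative errors that tend to zero uniformly in $0<\Gamma<\infty$.
In particular,
\begin{align}
A&\sim\frac2q\sqrt{\frac{\epsilon\tau_0}{3\beta}},&T&\sim\frac{2\pi}{q\sqrt\epsilon}&&(\Gamma\to0),\label{eq:harm}\\
A&\sim\frac{2\tau_0^{3/2}}{3q^2\sqrt{3\beta}},&T&\sim\frac{(3-2\ln2)\tau_0}{q^2\epsilon}&&(\Gamma\to\infty).\label{eq:relax}
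\end{align}
\end{theorem}

\subsection{Resting state}

\emph{Proof of Lemma~\ref{lem:gap}.}
The inequalities $\int|\nabla\bm v|^2\ge k_{\rm D}\int w^2$ and $\int|\nabla\theta|^2\ge\pi^2\int\theta^2$ give $R_1\ge\pi^2k_{\rm D}$.
The trial field $\bm v=W\bm e_y/K$, $\theta=\sqrt R\,y(1-y)/(2|S|)$ has
\begin{equation}\label{eq:trial}
Q=1,\qquad\Df_R=(1-R/R_{\rm P})/K,
\end{equation}
so $R_1\le R_{\rm P}$.

If $Q=0$, then $w$ has zero mean on every cross section, and $\int|\nabla w|^2\ge k_*\int w^2$.
Write $\theta=\bar\theta(y)+\theta'$, where $\bar\theta$ is the cross-sectional mean.
Then $\int w\theta=\int w\theta'$, and
\begin{equation}\label{eq:split}
\int|\nabla\theta|^2\ge\pi^2\int\bar\theta^2+(\pi^2+k_{\rm N})\int\theta'^2 .
\end{equation}
Hence $\Rex\ge k_*(\pi^2+k_{\rm N})$.
Equation~(\ref{eq:table}) shows that $\pi^2k_*>R_{\rm P}$ for both shapes.
The kernel of $\Lo_{R_1}$ is nontrivial by compactness.
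It meets $V_0$ only at zero because $R_1<\Rex$, and so it is one-dimensional with nonzero flux. \hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{th:any}.}
(a) Testing Eq.~(\ref{eq:abs}) with $U=(W\bm e_y/K,0)$ gives
\begin{equation}\label{eq:U}
\Bigl|\frac{d}{dt}\langle z,U\rangle-P\Bigr|\le C(\|z\|_1+\|z\|_1^2).
\end{equation}
We first note that
\begin{equation}\label{eq:L2}
\int^\infty\|z\|_1^2\,dt<\infty\quad\Longrightarrow\quad(z,P)\to0 .
\end{equation}
Indeed, for large $t$ there are times $s\in[t-1,t]$ and $s'\in[t+1,t+2]$ at which $\|z\|_1$ is small.
The integral of $P$ over $[s,s']$ is small by Eq.~(\ref{eq:U}), and its variation is small because $dP/dt=-\epsilon Q$.
Thus $P\to0$, and Eq.~(\ref{eq:smooth}) gives $z\to0$.

The energy $E=\|z\|^2/2+P^2/(2\epsilon)$ satisfies $dE/dt\le-\Df_R(z)$.
For $R<R_1$ we have $\Df_R\ge c_0\|z\|_1^2$, so Eq.~(\ref{eq:L2}) applies.

(b) For $R<\Rex$, the form $\Df_R$ is coercive on $V_0$.
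Let $e_j$ be its orthonormal eigenfunctions there, with eigenvalues $0<s_1\le s_2\le\cdots$.
Let $z_0$ minimize $\Df_R$ under the constraint $Q=1$, and put
\[
r=\Df_R(z_0),\quad b_j=\langle z_0,e_j\rangle,\quad m=\|z_0\|^2-\sum b_j^2 .
\]
Then $\Df_R(z_0,e_j)=0$ and $m=\|f\|^{-2}>0$, and $r<0$ exactly when $R>R_1$.
The $\theta$ component of $z_0$ solves $-\nabla^2\theta=\sqrt Rw$ and is therefore nonzero.
Thus $z_0$ is not parallel to $f$, and some $b_j\ne0$.

We substitute $z=Qz_0+\sum x_je_j$ into the linearized equation with growth rate $\lambda$, where ${\rm Re}\,\lambda>-s_1$.
Testing with $e_j$ gives $x_j=-\lambda b_jQ/(\lambda+s_j)$.
Testing with $z_0$ then gives $P=Z(\lambda)Q$, with the impedance
\begin{equation}\label{eq:Z}
Z(\lambda)=r+m\lambda+\sum_j\frac{b_j^2s_j\lambda}{\lambda+s_j}.
\end{equation}
The eigenvalues in this half-plane are the roots of $\lambda Z(\lambda)+\epsilon=0$, counted with multiplicity.
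Zero is never a root.
If $r\ge0$, then ${\rm Re}(Z+\epsilon/\lambda)>0$ for ${\rm Re}\,\lambda\ge0$, $\lambda\ne0$, and the resting state is linearly stable.

Let $r<0$.
A root $\lambda=i\omega$ must satisfy
\begin{align}
0&={\rm Re}\,Z(i\omega)=r+\sum_j\frac{b_j^2s_j\omega^2}{s_j^2+\omega^2},\label{eq:re}\\
\epsilon&=\omega\,{\rm Im}\,Z(i\omega)=m\omega^2+\sum_j\frac{b_j^2s_j^2\omega^2}{s_j^2+\omega^2}.\label{eq:im}
\end{align}
Both right sides increase strictly with $\omega>0$.
For the solution of $(i\omega+\Lo_R)z=Zf$, which has $Q=1$, elimination of $\theta$ gives
\begin{align*}
{\rm Re}\,Z&=\int|\nabla\bm v|^2-R\,{\rm Re}\int w^*(i\omega-\nabla^2)^{-1}w\\
&\ge\Bigl(k_{\rm D}-\frac R{2\omega}\Bigr)\int|w|^2 .
\end{align*}
Hence Eq.~(\ref{eq:re}) has exactly one positive root, $\oH\le R/(2k_{\rm D})$, and Eq.~(\ref{eq:im}) defines $\eH$.

For fixed $\omega>0$, the function $Z(i\omega)=1/\langle f,(i\omega+\Lo_R)^{-1}f\rangle$ is continuous in $R$, including at $R_1$ and $\Rex$.
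Together with the monotonicity in $\omega$, this shows that $\eH$ is continuous and bounded.
It also shows that $\oH$ and $\eH$ tend to zero as $R\downarrow R_1$.

We now count the unstable roots as $\epsilon$ increases.
They remain bounded, since $Z(\lambda)/\lambda\to m$ at infinity.
The sign of ${\rm Im}\,Z$ is that of ${\rm Im}\,\lambda$, and $Z$ increases on $\lambda\ge0$.
Thus $Z$ has exactly one zero in the closed right half-plane, and it is positive.
For small $\epsilon$ there is a second positive root near $-\epsilon/r$, so the count is two.
It can change only at $\eH$, where
\[
{\rm Re}\,(\lambda Z)'\big|_{i\oH}=\oH\frac{d}{d\omega}{\rm Re}\,Z(i\omega)\Big|_{\oH}>0 .
\]
The roots $\pm i\oH$ are therefore simple and move to the left, and the count is zero for $\epsilon>\eH$.

Fix $\epsilon<\epsilon_*$.
Near $\Rc$ the simple eigenvalue $\lambda(R)$ is analytic.
Its real part is nonpositive for $R\le\Rc$ and positive along a sequence $R\downarrow\Rc$, so it changes sign strictly.
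On the two-dimensional center manifold, the relative change in radius after one turn tends to $\exp(2\pi\,{\rm Re}\,\lambda/{\rm Im}\,\lambda)-1$ as the radius tends to zero.
By the intermediate value theorem, there is a periodic orbit of every small radius at some $R$ near $\Rc$, with period near $2\pi/\oH$.
Finally, at $R=\Rex$ a nonzero element of $V_0$ with $\Df_R=0$ satisfies $\Lo_Rz=Pf$, with $P$ a Lagrange multiplier.
This is the stationary neutral mode.

(c) On $V_0$, Eq.~(\ref{eq:split}) and $\sigma k_{\rm D}\ge\pi^2$ give
\begin{multline*}
\Df_R-\pi^2\|z\|^2\\
\ge\int\Bigl[\Bigl(k_*-\frac{\pi^2}\sigma\Bigr)w^2+k_{\rm N}\theta'^2-2\sqrt R\,w\theta'\Bigr].
\end{multline*}
Thus $s_1\ge\pi^2$ for $R\le R_+$, and we note that $R_+<\Rex$.
Equations~(\ref{eq:re}) and (\ref{eq:im}) imply $\eH>s_1|r|$.
By Eq.~(\ref{eq:trial}), $\eH>\pi^2(R/R_{\rm P}-1)/K\ge\epsilon$ on $[R_-,R_+]$.

(d) By symmetry it suffices to treat $Q\ge0$ for $t\ge t_0$.
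Then $P$ is nonincreasing and $PQ\le P(t_0)Q$.
Since $\theta$ is bounded, the right side of Eq.~(\ref{eq:energy}) is at most $-\|z\|_1^2+C\|z\|$.
Hence $\|z\|$ and $\int_t^{t+1}\|z\|_1^2$ are bounded, and Eq.~(\ref{eq:U}) shows that $P$ is bounded.
It follows that $\int Q\,dt$ and $\int Q^2dt$ are finite.
The decomposition $z=Qz_0+(z-Qz_0)$ gives $\Df_R\ge c_0\|z\|_1^2-CQ^2$.
The inequality for $E$ and Eq.~(\ref{eq:L2}) now show that the solution tends to rest. \hfill$\square$

\subsection{Reduction of all solutions to a plane}

The next lemma makes the analysis global.
As in the background method for convection \cite{Doering}, we add a linear functional of $\theta$ to the energy.

\begin{lemma}\label{lem:abs}
For every neighborhood of the origin in $\mathcal X\times\mathbb R$ there is $\delta>0$ such that, for $|R-R_1|\le\delta$ and $0<\epsilon\le1$, every solution eventually remains in that neighborhood.
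\end{lemma}

\emph{Proof.}
The mode $\phi$ satisfies
\[
\int y\,\bm v\cdot\nabla\theta=-\int w\theta=-\frac{\|\phi\|_1^2}{2\sqrt{R_1}}\ne0 .
\]
Hence $N\ne0$, and we can choose $\psi=(\bm0,\chi)$ with $\chi\in C_c^\infty(\Omega)$ and $\langle N,\psi\rangle=1$.
The quadratic form $\langle B(z,z),\psi\rangle=-\int\theta\,\bm v\cdot\nabla\chi$ is bounded on $H$.

Write $z=u\phi+\zeta$ with $\zeta\perp\phi$, and let $|R-R_1|\le\eta^2$.
Lemma~\ref{lem:gap} gives
\[
\Df_R(z)\ge c_0\|\zeta\|_1^2-C\eta^2\|z\|^2 .
\]
Since $Q(\psi)=0$ and $\Lo_{R_1}\phi=0$, we also have
\[
\frac d{dt}\langle z,\psi\rangle\le-\frac{u^2}2+C(\|\zeta\|_1+\|\zeta\|_1^2+\eta^2\|z\|).
\]
For small $\eta$, Young's inequality shows that $E_\eta=\|z\|^2/2+\eta\langle z,\psi\rangle$ obeys
\begin{equation}\label{eq:Eeta}
\frac{dE_\eta}{dt}\le-c_0\eta\|z\|_1^2+C\eta^2+PQ .
\end{equation}
Here and below, the constants are independent of $\eta$, $R$, and $\epsilon$.

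To control the pressure, we define
\[
M=E_\eta+\frac{P^2}{2\epsilon}-\eta^{3/2}\langle z,U\rangle\tanh P .
\]
Equations~(\ref{eq:U}) and (\ref{eq:Eeta}) give, for small $\eta$,
\[
\frac{dM}{dt}\le-\frac{c_0}2\eta\|z\|_1^2-\eta^{3/2}P\tanh P+C\eta^2 .
\]
The right side is below $-\eta^2$ unless $\|z\|_1^2\le C\eta$ and $P^2\le C\eta^{1/2}$, in which case $M\le C\eta^{1/2}/\epsilon$.
Since $M\ge P^2/(2\epsilon)-C\eta^2$, it follows that eventually $M\le C\eta^{1/2}/\epsilon$ and $|P|\le C\eta^{1/4}$.

We next apply Eq.~(\ref{eq:Eeta}) with $\tilde\eta=\eta^{1/8}$ in place of $\eta$.
For large times $|PQ|\le c_0\tilde\eta\|z\|_1^2/2+C\tilde\eta^3$, and so eventually $\|z\|^2\le C\tilde\eta$.
Equation~(\ref{eq:energy}) then gives $\int_t^{t+1}\|z\|_1^2\le C\tilde\eta$.
The conclusion follows from Eq.~(\ref{eq:smooth}) by taking $\eta$ small and $\delta=\eta^2$. \hfill$\square$

\medskip
At $(R,\epsilon)=(R_1,0)$, the linearization of Eq.~(\ref{eq:abs}) has a double zero eigenvalue, and the rest of its spectrum is negative.
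We use the center manifold theorem with parameters \cite{Henry,Haragus}.
It provides a two-dimensional locally invariant manifold in a neighborhood of the origin that is independent of the nearby parameters.
The manifold has any prescribed finite smoothness, also in the parameters, and inherits the reflection symmetry.
Every solution remaining in a sufficiently small fixed neighborhood converges exponentially to an orbit on it, and stability on the manifold implies stability in the full system.

Since $q\ne0$, we can use $(Q,P)$ as coordinates, so that
\begin{equation}\label{eq:plane}
\frac{dQ}{dt}=F(Q,P;R,\epsilon),\qquad\frac{dP}{dt}=-\epsilon Q,
\end{equation}
with $F$ odd in $(Q,P)$.
Put $\tau(R,\epsilon)=F_Q(0,0;R,\epsilon)$.
At $(R_1,0)$, the linearized equation is $du/dt=qP$ with $P$ constant, and hence $\tau=0$ and $F_P=q^2$.
For $\epsilon=0$, $-\tau$ is the lowest eigenvalue of $\Lo_R$.
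First-order perturbation theory gives $\partial_R\tau=\gamma>0$ at $(R_1,0)$.
Thus $\tau$ vanishes on a curve $R=R_1+O(\epsilon)$.
This curve is $\Rc$, because the determinant $\epsilon F_P$ is positive for $\epsilon>0$.

The cubic term is found by the classical argument for steady convection \cite{Yudovich}.
For $R=R_1$, $\epsilon=0$, and $P=0$, the manifold is $\zeta=-u^2\Lo_{R_1}^{-1}N+O(u^3)$, where $N\perp\phi$.
The identity $\langle B(z,z),z\rangle=0$ implies $\langle B(\phi,\zeta)+B(\zeta,\phi),\phi\rangle=-\langle N,\zeta\rangle$.
Therefore
\[
\frac{du}{dt}=-\langle N,\Lo_{R_1}^{-1}N\rangle u^3+O(u^4).
\]
Since $N\ne0$ and $\Lo_{R_1}$ is positive on $\phi^\perp$, we have $\beta>0$.
Altogether,
\begin{multline}\label{eq:F}
F=[q^2+o(1)]P+\tau Q-[\beta+o(1)]Q^3\\
+O(Q^2|P|+|Q|P^2+|P|^3+|Q|^5),
\end{multline}
where $o(1)$ refers to $(R,\epsilon)\to(R_1,0)$.

\subsection{Uniqueness of the limit cycle}

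The higher terms of $F$ cannot simply be dropped, since $\tau/\sqrt\epsilon$ ranges over all positive values.
We adapt the argument of Massera \cite{Massera}, which requires the damping to increase along rays.
Here that condition may fail near $Q=0$, and we show that the failure is outweighed within a narrow sector.

\begin{lemma}\label{lem:cyc}
There is a fixed neighborhood of the origin in which, for $(R,\epsilon)$ near $(R_1,0)$ and $\epsilon>0$, every periodic orbit of Eq.~(\ref{eq:plane}) is hyperbolic and attracting.
The origin is asymptotically stable for $\tau\le0$.
\end{lemma}

\emph{Proof.}
Define an odd coordinate $X(P)$ by $X^2/2=\int_0^PF(0,p)\,dp$ and $X_P>0$.
In the new time $\int X_P\,dt$, denoted by dots,
\[
\dot Q=X+Q\Psi(Q,X),\qquad\dot X=-\epsilon Q,
\]
where $\Psi=[F(Q,P)-F(0,P)]/(QX_P)$ is smooth and even.
At the origin, $\Psi=\tau/X_P$, $X_P\to q$, and $\Psi_{QQ}\to-2\beta_1$ with $\beta_1=\beta/q$.
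Taylor's theorem gives a fixed neighborhood and a constant $C_1>0$ such that
\begin{equation}\label{eq:radial}
G:=Q\Psi_Q+X\Psi_X\le-\beta_1Q^2+C_1X^2 .
\end{equation}
Put $\xi_0=2\sqrt{C_1/\beta_1}$, so that $G<0$ for $|Q|\ge\xi_0|X|$ away from the origin.
We shrink the neighborhood and the parameter range until $\xi_0|\Psi|\le1/20$.

With $Q=\varrho\sin\vartheta$ and $X=\sqrt\epsilon\,\varrho\cos\vartheta$, we obtain
\begin{equation}\label{eq:polar}
\dot\varrho/\varrho=\Psi\sin^2\vartheta,\qquad
\dot\vartheta=\sqrt\epsilon+\Psi\sin\vartheta\cos\vartheta .
\end{equation}
Wherever $\dot\vartheta=0$, we have $|X|\le\sqrt\epsilon\varrho\le|\Psi Q|$.
Hence $G<0$ and $\ddot\vartheta=-\sqrt\epsilon\,G\sin^2\vartheta>0$ at such a point.
A periodic function cannot cross zero only upward, so $\dot\vartheta$ has no zero on a periodic orbit.
The orbit contains a point with $Q=0$, and thus $\dot\vartheta>0$ throughout.
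Differentiating $d\ln\varrho/d\vartheta$ with respect to $\ln\varrho$, we find that the logarithm of the Floquet multiplier is
\begin{equation}
I=\int_0^{2\pi}\frac{\sqrt\epsilon\,G\sin^2\vartheta}{(\sqrt\epsilon+\Psi\sin\vartheta\cos\vartheta)^2}\,d\vartheta .
\end{equation}

The integrand is negative outside the two arcs $|Q|\le\xi_0|X|$.
On each of these arcs we use $\xi=Q/X=\tan\vartheta/\sqrt\epsilon$ as the variable.
By Eq.~(\ref{eq:radial}), the contribution of the arc is at most
\[
\epsilon\int_{-\xi_0}^{\xi_0}\xi^2(C_1-\beta_1\xi^2)J\,d\xi,\qquad
J=\frac{X^2\cos^4\vartheta}{(1+\Psi\xi\cos^2\vartheta)^2}.
\]
On the arc, $\cos^2\vartheta=1/(1+\epsilon\xi^2)$ and $d\ln\varrho/d\xi=O(\epsilon)$.
Hence $\max J\le2\min J$ for small $\epsilon$.
The contribution is then at most $\epsilon\min J$ times
\[
\int_{-\xi_0}^{\xi_0}(2C_1\xi^2-\beta_1\xi^4)\,d\xi=-\frac4{15}C_1\xi_0^3<0 .
\]
Thus $I<0$.

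For $\tau<0$ the origin is linearly stable.
For $\tau=0$, Eq.~(\ref{eq:polar}) shows that $\ln\varrho$ changes in one turn by
\begin{equation}\label{eq:Lyap}
\frac{\pi\varrho^2}{8\sqrt\epsilon}(3\Psi_{QQ}+\epsilon\Psi_{XX})+o(\varrho^2),
\end{equation}
which is negative for small $\epsilon$ and $\varrho$. \hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{th:main}.}
At $(R,\epsilon)=(R_1,0)$, choose $Q_1>0$ small, and then $P_1>0$ so small that $F(-Q_1,P)>0$ for $|P|\le P_1$.
By Eq.~(\ref{eq:F}), $F$ is also positive on the segment from $(-Q_1,P_1/2)$ to $(0,P_1)$.
These strict inequalities persist for nearby parameters.

Consider the hexagon with vertices $\pm(Q_1,P_1)$, $\pm(0,P_1)$, and $\pm(-Q_1,P_1/2)$, taken inside the neighborhood of Lemma~\ref{lem:cyc}.
On its top edge $dP/dt\le0$.
On its left and upper slanted edges the flow points inward for small $\epsilon$, because $F>0$ and $dP/dt=O(\epsilon)$.
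By symmetry the hexagon is positively invariant.
Its only equilibrium is the origin, which every cycle must surround.

We apply the Poincar\'e-Bendixson theorem.
Suppose that $\tau\le0$ and a cycle exists.
The backward limit set of an orbit just inside it is a cycle or contains the origin.
Both are impossible, because these sets are asymptotically stable.
Hence there is no cycle, and all orbits in the hexagon tend to the origin.

If $\tau>0$, the origin repels, and every other orbit tends to a cycle.
If there were two cycles, a nonperiodic orbit between them would tend backward to a cycle, which is again impossible.
The cycle is therefore unique.

By Lemma~\ref{lem:abs} and the center manifold theorem, every solution of Eq.~(\ref{eq:abs}) converges to an orbit in the hexagon when $|R-R_1|<\delta_0$ and $\epsilon<\epsilon_0$.
Theorem~\ref{th:any}(a) covers smaller $R$.
This proves (a) and (b).
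The bifurcation is nondegenerate and supercritical by $\partial_R\tau>0$ and Eq.~(\ref{eq:Lyap}). \hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{th:asym}.}
Since $\tau/\tau_0\to1$, we may use $\tau$ in place of $\tau_0$.
It suffices to consider sequences along which $\Gamma$ has a limit in $[0,\infty]$.
In each case we find a cycle, which must be the unique one.

If the limit is finite and positive, put $P=-(\epsilon\tau/\beta)^{1/2}Y/q$ and use the time $q\sqrt\epsilon\,t$.
By Eq.~(\ref{eq:F}), the system converges in $C^1$ on compact sets to Eq.~(\ref{eq:Rayleigh}), whose hyperbolic cycle persists.

If $\Gamma\to0$, put $\varrho=(\tau/\beta)^{1/2}\hat\varrho$.
Then $\Psi=(\tau/q)[1-\hat\varrho^2\sin^2\vartheta+o(1)]$ for bounded $\hat\varrho$.
By Eq.~(\ref{eq:polar}), $\ln\varrho$ changes in one turn by $\pi\Gamma[1-3\hat\varrho^2/4+o(1)]$.
There is thus a cycle with $\hat\varrho\to2/\sqrt3$, which gives Eq.~(\ref{eq:harm}).

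If $\Gamma\to\infty$, put $Q=(\tau/\beta)^{1/2}\hat Q$ and $P=\tau^{3/2}\hat P/(q^2\sqrt\beta)$.
In the time $\tau t$,
\[
\hat Q'=\hat P+\hat Q-\hat Q^3+o(1),\qquad\hat P'=-\Gamma^{-2}\hat Q,
\]
where the remainder is small together with its derivatives on compact sets.
The classical theorem on planar relaxation oscillations \cite{Mishchenko} applies, since the folds are nondegenerate and the slow flow does not vanish on the attracting branches.
It gives a cycle that converges to the singular cycle, whose slow parts are $\hat P=\hat Q^3-\hat Q$ with $1/\sqrt3\le|\hat Q|\le2/\sqrt3$.
Its period is asymptotic to the time spent on these parts,
\[
2\Gamma^2\int_{1/\sqrt3}^{2/\sqrt3}\frac{3\hat Q^2-1}{\hat Q}\,d\hat Q=(3-2\ln2)\Gamma^2 ,
\]
and $\max\hat P\to2/(3\sqrt3)$.
This gives Eq.~(\ref{eq:relax}).
The last two calculations also apply to Eq.~(\ref{eq:Rayleigh}) itself, which establishes the uniformity. \hfill$\square$

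\section{discussion}

For large containers, Theorems~\ref{th:main} and \ref{th:asym} establish the square-root law and the finite period reported in Refs.~\cite{Ito,Takeda}.
They also exclude hysteresis and any competing attractor in the stated range.
By uniqueness, the cycle is invariant under the reflection, so the upstream and downstream last equally long.
The square-root law holds for $R-\Rc\ll\sqrt\epsilon$.
Beyond this window the exponent changes to $3/2$, and the waveform becomes that of a relaxation oscillation.

The critical density difference was previously estimated by analogy with Rayleigh-B\'enard convection \cite{Ito,Takeda}.
Lemma~\ref{lem:gap} replaces this estimate by bounds.
In the limit of large containers, for every aspect ratio,
\begin{equation}
\begin{aligned}
24.3&<\frac{g\Delta\rho_{\rm c}\,a^2L}{\mu D}\le36&&\text{(slit)},\\
57.0&<\frac{g\Delta\rho_{\rm c}\,a^2L}{\mu D}\le96&&\text{(disk)}.
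\end{aligned}
\end{equation}
The factor 12 in $R_{\rm P}$ is the one known for a porous layer between boundaries at constant pressure \cite{Nield}.
The threshold $\Rex$ is the counterpart of Taylor's threshold for exchange flow in a vertical tube \cite{Taylor}.
The equality of energy and linear thresholds for a self-adjoint convection problem is classical \cite{Joseph}.

Theorem~\ref{th:any} can be evaluated for the parameters of Ref.~\cite{Takeda}.
They give $\alpha=0.3$, $\sigma=100/3$, $\epsilon=1250$, $K=0.018$, and $R=3\times10^4\Delta\rho$, so that $\pi^2k_{\rm D}\simeq271$, $R_-\simeq1312$, and $R_+\simeq2998$.
In our model, every solution therefore comes to rest for $\Delta\rho\le0.009$, and a Hopf bifurcation occurs at
\begin{equation}
0.009<\Delta\rho_{\rm c}<0.044 .
\end{equation}
For $0.044\le\Delta\rho\le0.099$, the flow keeps reversing unless the solution enters a manifold of codimension two.
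The simulated value, $\Delta\rho_{\rm c}=0.0288$, lies within these bounds, although the geometries differ.

The Rayleigh equation was proposed for this system from simulation data \cite{Okamura}, and slow feedback on a bistable system is a well-known source of oscillation \cite{Boissonade}.
Here the equation is obtained as a limit of the hydrodynamic equations, with the coefficients in Eq.~(\ref{eq:coef}).
The reduced system is smooth and has a single equilibrium.
Thus the multiple fixed points of Ref.~\cite{Aoki} and the nonsmooth bifurcation of Ref.~\cite{Kenfack} do not arise near the onset in this model.

The results have two limitations.
First, we treat the containers as reservoirs of fixed composition and do not resolve the flow in them, whereas Ref.~\cite{Takeda} included part of that flow and allowed a variable inertial density.
We also prescribe the total pressure instead of the static pressure.
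The latter change does not affect the linear analysis, but the nonlinear proofs rely on it.
Second, $\epsilon_0$ and $\delta_0$ are not explicit, and we do not claim that Theorems~\ref{th:main} and \ref{th:asym} cover $\epsilon=1250$.
Indeed, the period in Eq.~(\ref{eq:relax}) increases with $\Delta\rho$, while the simulated period decreases.
At those parameters, we have proved the bifurcation and the persistent reversals, but not supercriticality or uniqueness.

\section{conclusion}

We analyzed a density oscillator using the Navier-Stokes-Boussinesq equations in a hole of arbitrary aspect ratio.
For large containers, we proved that a supercritical Hopf bifurcation separates a globally attracting resting state from a unique limit cycle, which attracts all solutions outside the stable manifold of the resting state.
Its amplitude and period follow the Rayleigh equation from the harmonic to the relaxation regime.
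For containers of any size, we showed when the onset is oscillatory and obtained an explicit range with persistent flow reversal.
The planar reduction may provide a starting point for a hydrodynamic theory of forced and coupled density oscillators.

\end{document}
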